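# Resonator-qutrits quantum battery with a nearly quadratic storage time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum batteries (QBs) can be protected from collective decay by dark states, but couplings between the cells and disorder spoil this protection. Here, we study the self-discharging of $N$ coupled qutrits that decay through a lossy resonator, within the Markovian and rotating-wave description. We prove that dephasing a non-inverted charged battery once, before storage, raises the time needed to lose a finite fraction of its charge from order $1/N$ to at least order $N^2/\ln N$. The bound holds for all bounded few-body couplings and disorder that respect the conserved charges, and it needs no decoherence-free subspace. For typical pure product states, all but a vanishing fraction of the energy remains extractable as work at times much shorter than $N^2/\ln^2N$. The exponent 2 cannot be improved, and a three-mode design comes arbitrarily close to the largest energy density that can be stored. We also show that the fast part of the loss is fixed by a collective coherence and not by the $l_1$ norm of coherence.

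## I. Introduction

A quantum battery (QB) stores energy in a quantum system for later extraction as work [1,2]. Its usefulness is limited by self-discharging, the loss of energy when no load is attached [3]. When all cells share one environment, interference can either accelerate or suppress this loss [4]. Quach and Munro used the resulting dark states to stabilize a spin battery, and suggested dephasing the battery before the charger is removed [5]. Steady states of this kind are now well understood for noninteracting cells, including multilevel ones, where permutation symmetry makes the protection exact [6–9].

Superconducting cells interact and differ in frequency, so this symmetry is broken. Yang and Dou derived a QB of capacitively coupled transmon qutrits in a resonator [10]. For three qutrits they found numerically that dephasing slows self-discharging and that coherence speeds it up. Perçin and Müstecaplıoğlu later constructed the protected states of two interacting qutrits [11]. Khoudiri *et al.* found that the collective dark space of an Ising battery is not invariant beyond two cells, and identified metastable states numerically for up to eight cells [12]. Zeno suppression of self-discharging has been shown for a single cell [13].

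Related effects are known outside the battery setting. They include subradiant lifetimes that grow with the sample size [14,15], cavity protection against inhomogeneous broadening [16], the stalling of collective spin cooling in dark states [17], and the scattering of interacting bosons from dark into bright modes [18]. To our knowledge, no earlier work proves that an *extensive* charge survives for a time that grows with $N$ under general couplings and disorder, or determines how fast that time can grow.

In this paper, we settle both questions up to a logarithm for three resonator-qutrits QBs. A dephased battery keeps its charge for a time of at least order $N^2/\ln N$, while a simple frequency noise empties every state in a time of order $N^2$. The mechanism is that a dephased battery must export entropy in order to lose energy, and a strongly damped collective mode exports very little. Our tools draw on adiabatic elimination [19], entropy balance for Lindblad equations [20], and the relative entropy method [21]. The new step is to control their errors at finite excitation density and at all times.

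Section II defines the QBs. Section III derives the bounds on their lifetime, energy and ergotropy. Section IV treats coherence and entanglement, and Sec. V gives the conclusions and the limits of the results.

## II. Model and Hamiltonian

### A. The coupled qutrits

We set $\hbar=1$ and define

$$S_{mm'}=\sum_{i=1}^N|m\rangle\langle m'|_i,\qquad b_i=|0\rangle\langle1|_i+\sqrt2\,|1\rangle\langle2|_i,\qquad n_i=b_i^\dagger b_i,\qquad \hat n=\sum_i n_i .$$

In the rotating-wave approximation, the battery of Ref. [10] with added frequency disorder $\delta_i$ has the Hamiltonian

$$H_q=H_0+\sum_i\delta_in_i+\sum_{i<j}J_{ij}(b_i^\dagger b_j+b_j^\dagger b_i),\qquad H_0=\omega_1S_{11}+\omega_2S_{22},\tag{1}$$

where $0<\omega_1<\omega_2$.

We allow a much wider class. Call $X=\sum_Ix_I$ a *local sum* of strength $J$ if each $x_I$ acts on a set $I$ of at most $k$ cells and $\sum_{I\ni i}\|x_I\|\le J$ for every $i$, with $k$ and $J$ independent of $N$. Then $\|X\|\le JN$, and the commutator of two local sums is a local sum.

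From now on, $H_q$ is any Hermitian local sum that commutes with the charges listed below. It may be static, or it may change arbitrarily at multiples of a fixed time $\tau$. The empty state $|0\rangle^{\otimes N}$ has energy zero.

### B. The three resonator-qutrits QBs

A resonator mode with coupling $g$ and large linewidth $\kappa$ produces collective decay at the rate $4g^2/\kappa$. We therefore describe self-discharging by

$$\dot\rho=\mathbb L[\rho]=-i[H_q,\rho]+\sum_\alpha\Gamma_\alpha\mathbb D_{L_\alpha}[\rho]+\sum_Q\Gamma_Q\mathbb D_Q[\rho]+\gamma\sum_i\mathbb D_{n_i}[\rho],\tag{2}$$

where $\mathbb D_L[\rho]=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The three sums describe collective decay, collective dephasing of the charges $Q$, and independent white dephasing. We choose the time unit so that the smallest $\Gamma_\alpha$ is 1, and take $0\le\gamma\le1$.

The dephased charged state is

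$$\rho_p=\Big(\sum_mp_m|m\rangle\langle m|\Big)^{\otimes N}.\tag{3}$$

It results from a charging pulse followed by an independent random phase kick on each cell. We consider three QBs.

| QB | Jumps $L_\alpha$ | Charges $Q$ | Populations |
|---|---|---|---|
| One-mode | $\sum_ib_i$ | $\hat n$ | $p_m\propto z^m$, $z>0$, $p_1+2p_2<2/3$ |
| Two-mode | $S_{01},S_{12}$ | $S_{11},S_{22}$ | $p_0>p_1>p_2=0$ |
| Three-mode | $S_{01},S_{12},S_{02}$ | $S_{11},S_{22}$ | $p_0>p_1>p_2>0$ |

The one-mode QB decays through the operator that couples the qutrits to the resonator in Ref. [10]. It admits all of Eq. (1), including the anharmonicity.

The two-mode QB has the relaxation and dephasing channels of Ref. [10], written in trace-preserving form. We operate it in the invariant subspace $S_{22}=0$, where only $S_{01}$ acts, and restrict all states and operators to that subspace.

The three-mode QB requires a qutrit with an allowed $0$–$2$ transition. In the last two QBs, the terms $|11\rangle\leftrightarrow|02\rangle,|20\rangle$ of Eq. (1) are omitted, as is appropriate for $|J_{ij}|\ll|2\omega_1-\omega_2|$.

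The energy and the ergotropy [22] are

$$E_d(t)=\mathrm{Tr}[H_q\rho(t)],\qquad \mathcal W(t)=E_d(t)-\min_U\mathrm{Tr}[H_qU\rho(t)U^\dagger],$$

with the minimum taken over unitaries. We also use the mean number of emitted photons, the collective coherence, and the relative entropy to $\rho_p$:

$$\mathcal N(t)=\int_0^t\!dt'\sum_\alpha\Gamma_\alpha\langle L_\alpha^\dagger L_\alpha\rangle,\qquad C(t)=\sum_\alpha\langle L_\alpha^\dagger L_\alpha\rangle,\qquad D(t)=D(\rho(t)\|\rho_p).$$

Here $D(\rho\|\rho_p)=\mathrm{Tr}[\rho(\ln\rho-\ln\rho_p)]$, and $\mathcal S$ will denote the von Neumann entropy. Each photon removes one or two excitations, so $\mathcal N\le2N$ for every initial state.

Throughout, $c$ is a positive constant that may increase from line to line. It depends only on $k$, $J$, $\tau$, the $p_m$ and the $\Gamma_\alpha$. It does not depend on $N$, $t$, $\gamma$, $\Gamma_Q$, the initial state, or other details of $H_q$. All statements hold for $N$ larger than a constant of the same kind.

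## III. The self-discharging properties

In this section, we bound the loss for an arbitrary initial state. We first restrict the dynamics to states without population inversion. We then split each jump operator into a nearly classical part and a small remainder, and insert this splitting into the entropy balance.

### A. The restriction to non-inverted sectors

A *sector* is a joint eigenspace of the charges. The operators $H_q$ and $n_i$ preserve sectors, and each $L_\alpha$ shifts the charges by a fixed amount. Erasing coherences between sectors therefore commutes with the evolution and leaves $E_d$, $\mathcal N$ and $C$ unchanged. There are at most $(N+1)^2$ sectors, so the erasure raises $\mathcal S$ and lowers $D$ by an amount between $0$ and $2\ln(N+1)$. Our final bounds absorb this amount. We thus take $\rho$ block diagonal, and the collective dephasing drops out of Eq. (2).

The state $\rho_p$ is a multiple of the identity in each sector. Because the populations decrease with $m$, every jump multiplies its eigenvalue by at least $e^\mu$, for a constant $\mu>0$.

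Let $Z_\alpha=[L_\alpha,L_\alpha^\dagger]$. For $L_\alpha=S_{mm'}$ it equals $S_{mm}-S_{m'm'}$. In the one-mode QB it equals $N-3S_{22}\ge N-\frac32\hat n$. Label each sector by

$$d=\max_Q\frac{|Q-\mathrm{Tr}(Q\rho_p)|}{\epsilon N},$$

and call it *allowed* if $d\le2$. The conditions on the $p_m$ let us fix $\epsilon,\zeta>0$ such that

$$Z_\alpha\ge\zeta N\quad\text{on all allowed sectors and all sectors one jump away.}\tag{4}$$

By Hoeffding's inequality, $\rho_p$ has weight at most $ce^{-N/c}$ on the sectors with $d>1$. Let $q_0$ be the weight of $\rho(0)$ there. Monotonicity of relative entropy under this two-outcome measurement gives

$$Nq_0\le c\,[D(0)+1].\tag{5}$$

Let $\Pi$ project onto the allowed sectors. The part $\varrho$ of the state that has never left them is defined by

$$\dot\varrho=\Pi\,\mathbb L[\varrho]\,\Pi,\qquad\varrho(0)=\Pi\rho(0)\Pi .$$

The term removed from $\mathbb L[\varrho]$ is $\sum_\alpha\Gamma_\alpha(1-\Pi)L_\alpha\varrho L_\alpha^\dagger(1-\Pi)$, which is positive. By Duhamel's formula, $\rho'=\rho-\varrho$ is the sum of all removed parts, each evolved by Eq. (2) after its removal. Hence $\rho'\ge0$. We write

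$$q=\mathrm{Tr}\rho',\qquad r=\sum_\alpha\Gamma_\alpha\mathrm{Tr}(L_\alpha^\dagger L_\alpha\varrho),\qquad\tilde{\mathcal N}=\int_0^tr\,dt'.$$

The function $\chi=\min\{1,\max\{0,2-d\}\}$ vanishes outside the allowed sectors and changes by at most $c/N$ in one jump. Therefore $\frac{d}{dt}\mathrm{Tr}(\chi\varrho)\ge-cr/N$. Also $\mathrm{Tr}(\chi\varrho)\le1-q$, and its initial value is at least $1-q_0$. Since each unit of removed weight emits at most $2N$ further photons, we obtain

$$Nq\le Nq_0+c\tilde{\mathcal N},\qquad\mathcal N\le\tilde{\mathcal N}+2Nq.\tag{6}$$

### B. The bright modes with couplings and disorder

Call an operator *intensive* if it is a fixed polynomial in factors $X/N$ and $\phi(Z_\alpha/N)$. Here $X$ is a local sum, and $\phi$ and each of its derivatives are bounded uniformly in $N$. For intensive $M,M'$ and a local sum $Y$,

$$\|M\|\le c,\qquad[Y,M]\text{ is intensive},\qquad\|[M,M']\|\le c/N.\tag{7}$$

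By the Leibniz rule it suffices to check this on single factors. The factors $X/N$ are covered by the commutator property of local sums, and the $Z_\alpha$ commute with each other. For the remaining case, decompose $Y=\sum_jY_j$ with $[Z_\alpha,Y_j]=jY_j$. Because $Z_\alpha$ is a sum of single-cell operators with integer eigenvalues, the $Y_j$ are local sums and $|j|\le3k$. Then

$$[\phi(Z_\alpha/N),Y_j]=\phi_j(Z_\alpha/N)\,Y_j/N,\qquad\phi_j(v)=N[\phi(v)-\phi(v-j/N)].$$

The function $\phi_j$ and its derivatives are again uniformly bounded, which proves Eq. (7).

Now fix such a $\phi$ with $\phi(v)=1/v$ for $v\ge\zeta$, and define

$$K_\alpha=i[H_q,L_\alpha],\qquad A_\alpha=\frac{2}{\Gamma_\alpha}\phi(Z_\alpha/N)\frac{K_\alpha}{N},\qquad B_\alpha=L_\alpha-A_\alpha,\qquad F=\sum_\alpha B_\alpha^\dagger B_\alpha.\tag{8}$$

The intensive operator $A_\alpha$ is the amplitude at which feeding by $H_q$ balances collective damping. It shifts the charges in the same way as $L_\alpha$, so $F$ is block diagonal. We will show that $F$ is small on average.

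Let $h_\alpha\in\{1,2\}$ be the number of excitations removed by $L_\alpha$. The adjoint of Eq. (2) gives

$$\mathbb L^\dagger[L_\alpha]=K_\alpha-\tfrac12\Gamma_\alpha Z_\alpha L_\alpha+T_\alpha-\tfrac12\gamma h_\alpha^2L_\alpha.\tag{9}$$

The cross terms $T_\alpha$ occur only in the three-mode QB, where

$$T_{01}=\tfrac{\Gamma_{12}+\Gamma_{02}}2S_{21}S_{02},\qquad T_{12}=-\tfrac{\Gamma_{01}+\Gamma_{02}}2S_{10}S_{02},\qquad T_{02}=\tfrac{\Gamma_{01}}2S_{12}S_{01}-\tfrac{\Gamma_{12}}2S_{01}S_{12}.$$

Using $[S_{21},S_{10}]=S_{20}$, the cubic terms cancel in the combination

$$\sum_\alpha(L_\alpha^\dagger T_\alpha+T_\alpha^\dagger L_\alpha)=-(\Gamma_{01}+\Gamma_{12}+\Gamma_{02})S_{20}S_{02}\le0.\tag{10}$$

Take a unit vector $\psi$ in an allowed sector, and put $x^2=\langle\psi|F|\psi\rangle$. Then $\|B_\alpha\psi\|\le x$ and $\|L_\alpha\psi\|\le x+c$. For intensive $M$, Eq. (7) and the identity $L_\alpha L_\alpha^\dagger=L_\alpha^\dagger L_\alpha+Z_\alpha$ give

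$$\|L_\alpha M\psi\|\le c(x+1),\qquad\|L_\alpha^\dagger M\psi\|\le c(x+\sqrt N).\tag{11}$$

The product rule for a Lindblad generator reads

$$\langle\psi|\mathbb L^\dagger[F]|\psi\rangle=\sum_\alpha2\,\mathrm{Re}\langle B_\alpha\psi|\mathbb L^\dagger[L_\alpha-A_\alpha]\psi\rangle+\sum_{\alpha,\beta}\Gamma_\beta\|[B_\alpha,L_\beta]\psi\|^2+\gamma\sum_{\alpha,i}\|[B_\alpha,n_i]\psi\|^2 .$$

We bound its terms in turn.

1. By Eqs. (4) and (8), $(K_\alpha-\frac12\Gamma_\alpha Z_\alpha L_\alpha)\psi=-\frac12\Gamma_\alpha Z_\alpha B_\alpha\psi$. These terms contribute at most $-\zeta Nx^2$.

2. By Eq. (10), the $T_\alpha$ contribute at most $2\sum_\alpha|\langle A_\alpha\psi|T_\alpha\psi\rangle|$. Two types of product occur. By Eq. (11), $|\langle A_\alpha\psi|L_\beta^\dagger L_{\beta'}\psi\rangle|\le c(x+1)^2$, and
$$|\langle A_\alpha\psi|L_\beta L_{\beta'}\psi\rangle|\le|\langle L_\beta^\dagger A_\alpha\psi|B_{\beta'}\psi\rangle|+|\langle A_\alpha\psi|L_\beta A_{\beta'}\psi\rangle|\le cx(x+\sqrt N)+c(x+1).$$

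3. The last term of Eq. (9) contributes at most $cx(x+1)$.

4. The Hamiltonian and dephasing parts of $\mathbb L^\dagger[A_\alpha]$ have norm at most $c$. The rest is $\frac12\sum_\beta\Gamma_\beta(L_\beta^\dagger[A_\alpha,L_\beta]+[L_\beta^\dagger,A_\alpha]L_\beta)$. By Eqs. (7) and (11), the total contribution is at most $cx(x+\sqrt N)$.

5. The commutator $[L_\alpha,L_\beta]$ is either zero or, in the three-mode QB, $\pm S_{02}$. The second sum is therefore at most $c(x+1)^2$.

6. Since $\|[B_\alpha,n_i]\|\le c$, the third sum is at most $c\gamma N$.

We add these bounds and use $cx\sqrt N\le\frac14\zeta Nx^2+c^2/\zeta$. For large $N$ the total is at most $-\frac12\zeta Nx^2+c(1+\gamma N)$. Removing a positive term from $\mathbb L[\varrho]$ can only lower $f=\mathrm{Tr}(F\varrho)$. Hence, while $H_q$ is constant,

$$\dot f\le-\tfrac12\zeta Nf+c(1+\gamma N).\tag{12}$$

Initially $f(0)\le2C(0)+c$. Since $\|F\|\le cN^2$, Eq. (12) gives $f\le c$ at the end of each interval of length $\tau$. A change of $H_q$ moves $A_\alpha$ by at most $c$ in norm, so $f\le c$ also at the start of the next interval. Integrating Eq. (12) interval by interval, we find

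$$\int_0^tf\,dt'\le c\left[\frac{1+C(0)+t}{N}+\gamma t\right].\tag{13}$$

### C. The slow self-discharging after dephasing

We now follow the quantity

$$\Phi=\mathrm{Tr}[\varrho(\ln\varrho-\ln\rho_p-1)].$$

We may assume that $\varrho$ has full rank on the allowed sectors. This property is preserved in time, and the general case follows by continuity in $\rho(0)$.

Choose a basis $|a\rangle$ adapted to the sectors that diagonalizes $\varrho$. Let $w_a$ and $s_a$ be the eigenvalues of $\varrho$ and $\rho_p$. Let $\hat w_a$ be those of $\hat\varrho=\varrho+(1-\Pi)\rho_p$.

The Hamiltonian does not contribute to $\dot\Phi$, because it commutes with $\rho_p$. The dephasing of cell $i$ contributes $\gamma\sum_{a,a'}|(n_i)_{aa'}|^2w_{a'}\ln(w_a/w_{a'})$. This is nonpositive, because $\ln y\le y-1$ and $n_i$ is Hermitian. The decay terms then give

$$\dot\Phi\le\sum_{\alpha,a,a'}\Gamma_\alpha|(L_\alpha)_{aa'}|^2w_{a'}\Big(\ln\frac{\hat w_a}{s_a}-\ln\frac{w_{a'}}{s_{a'}}\Big)\le\sum_{\alpha,a,a'}\Gamma_\alpha|(L_\alpha)_{aa'}|^2w_{a'}\Big(\ln\frac{\hat w_a}{w_{a'}}-\mu\Big).\tag{14}$$

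Here $a'$ runs over allowed sectors and $a$ over all sectors. Jumps out of the allowed sectors have no gain term, in agreement with $\ln(\hat w_a/s_a)=0$ there.

To separate $A_\alpha$ from $B_\alpha$ we need a scalar inequality. Put $\lambda=e^{\mu/4}$ and $\nu=\lambda/(\lambda-1)$. For complex $\xi=\xi_1+\xi_2$ and $y>0$,

$$|\xi|^2\Big(\ln y-\frac\mu2\Big)\le\frac{|\xi_1|^2}{\lambda}(y-1)+\nu|\xi_2|^2\max\{1,\ln y\}.\tag{15}$$

To prove it, write the left side as $|\xi|^2\ln y'$ with $y'=y/\lambda^2$.

- If $y'\ge1$, use $|\xi|^2\le\lambda|\xi_1|^2+\nu|\xi_2|^2$ and $\lambda\ln y'\le\lambda(y'-1)\le(y-1)/\lambda$.
- If $y'<1$, use $\ln y'\le y'-1<0$ and $|\xi|^2\ge(|\xi_1|^2-\nu|\xi_2|^2)/\lambda$, followed by $0<y'\le y$.

We apply Eq. (15) to the matrix elements of $L_\alpha=A_\alpha+B_\alpha$ with $y=\hat w_a/w_{a'}$, and use $\max\{1,\ln y\}\le3\ln N+y/N^3$. Equation (14) becomes

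$$\dot\Phi+\frac\mu2r\le\sum_\alpha\Gamma_\alpha\left\{\frac{\mathrm{Tr}(A_\alpha A_\alpha^\dagger\hat\varrho)-\mathrm{Tr}(A_\alpha^\dagger A_\alpha\varrho)}{\lambda}+3\nu\ln N\,\mathrm{Tr}(B_\alpha^\dagger B_\alpha\varrho)+\frac{2\nu\|B_\alpha\|^2}{N^3}\right\}.$$

The first numerator equals

$$\mathrm{Tr}([A_\alpha,A_\alpha^\dagger]\varrho)+\mathrm{Tr}[A_\alpha A_\alpha^\dagger(1-\Pi)\rho_p].$$

By Eq. (7) and Hoeffding's inequality, it is at most $c/N$. This is the entropy bottleneck: the radiating amplitude $A_\alpha$ almost commutes with its adjoint. Since $\|B_\alpha\|\le cN$, we arrive at

$$\dot\Phi+\frac\mu2r\le\frac cN+cf\ln N.\tag{16}$$

Klein's inequality states that $\mathrm{Tr}[X(\ln X-\ln\rho_p)]\ge\mathrm{Tr}X-1$ for $X\ge0$. With $X=\varrho$ it gives $\Phi\ge-1$. With $X=\rho'(0)$, whose support is orthogonal to that of $\varrho(0)$, it gives $\Phi(0)\le D(0)+1$. Convexity of $\mathrm{Tr}(X\ln X)$, applied to $\rho=\frac12(2\varrho)+\frac12(2\rho')$, gives

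$$D\le\Phi+1+\ln2+cNq.$$

We integrate Eq. (16) with the help of Eq. (13), which bounds both $\Phi$ and $\tilde{\mathcal N}$. Equations (5) and (6) then yield the main result.

**Result 1.** *For each of the three QBs, every initial state and every $t\ge0$,*

$$\boxed{\;\mathcal N(t)+D(t)\le c\,D(0)+c\ln N\left[1+\frac{C(0)}N+\frac tN+\gamma t\right].\;}\tag{17}$$

For the dephased state $\rho(0)=\rho_p$ we have $D(0)=0$ and $C(0)=\langle\hat n\rangle\le2N$. For fixed $\eta>0$ and large $N$, the time $t_\eta$ needed to emit $\eta N$ photons therefore obeys

$$t_\eta\ge\frac{\eta}{c\ln N}\,\frac{N^2}{1+\gamma N}.\tag{18}$$

The lifetime is at least of order $N^2/\ln N$ for $\gamma=0$, at any strength of the collective dephasing. With independent white dephasing at a fixed rate, it is still at least of order $N/\ln N$. Errors in the charging step enter only through $D(0)$ and $C(0)$.

### D. The stable energy and ergotropy

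The relative entropy controls the full energy, including the interaction energy. For a Hermitian local sum $X$ of strength $J$ and any state $\rho$, the quantum Marton inequality [23] gives

$$|\mathrm{Tr}[X(\rho-\rho_p)]|\le J\sqrt{2N\,D(\rho\|\rho_p)}.\tag{19}$$

To check this form, write $\rho_p=\pi^{\otimes N}$ and telescope $\rho-\rho_p$ into the terms $(\rho_{1\ldots i}-\rho_{1\ldots i-1}\otimes\pi)\otimes\pi^{\otimes(N-i)}$. The $i$th term has zero partial trace over cell $i$, so only the $x_I$ with $I\ni i$ contribute to it. Pinsker's inequality, the chain rule for relative entropy and the Cauchy–Schwarz inequality then give Eq. (19).

Now set $\gamma=0$. Draw a pure initial state, independently of $H_q$, from any ensemble with average $\rho_p$. Examples are random Fock configurations and the individual outcomes of the phase kicks. We denote the ensemble average by $\mathbb E$ and put

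$$\Lambda=(1+t/N)\ln N,\qquad E_p=\mathrm{Tr}(H_q\rho_p).$$

By linearity and Result 1, $\mathbb E\,\mathcal N\le c\Lambda$, and the averaged state has $D\le c\Lambda$.

Split the ensemble in two according to the sign of $E_d(t)-E_p$. The weighted mean of the relative entropies of the two averaged states exceeds $D$ by their Holevo quantity, which is at most $\ln2$. Applying Eq. (19) to each part gives

$$\mathbb E|E_d-E_p|\le J\sqrt{2N(D+\ln2)}.\tag{20}$$

For the ergotropy we also need the entropy of each member. We again work with the block-diagonal state, whose entropy bounds the true one and starts at no more than $2\ln(N+1)$.

Divide $[0,t]$ into at most $c(1+t)N^8$ steps of length $s\le N^{-8}$, with $H_q$ constant on each. Let $R=\sum_\alpha\Gamma_\alpha L_\alpha^\dagger L_\alpha$. The generator has norm at most $cN^2$. One step therefore differs in trace norm by at most $cs^2N^4\le cN^{-12}$ from the channel with Kraus operators

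$$e^{-isH_q}\sqrt{1-sR},\qquad\sqrt{s\Gamma_\alpha}\,L_\alpha .$$

By the Fannes inequality [24], the two output entropies differ by at most $cN^{-11}$. By the Araki–Lieb inequality [25] applied to its dilation, this channel raises the entropy by at most the Shannon entropy of its outcomes. With the jump probability $P=s\langle R\rangle$, that entropy is at most

$$P\ln(3e/P)\le P\ln(3N^{11})+N^{-11}.$$

Finally, $P$ differs from the increment of $\mathcal N$ by at most $cN^{-12}$. Summing over the steps gives

$$\mathcal S(t)\le c\,[1+\mathcal N(t)]\ln N+c(1+t)N^{-3}.\tag{21}$$

Order the eigenvalues of $\rho(t)$ as $v_1\ge v_2\ge\cdots$. Map the $j$th eigenvector to the Fock state whose levels spell $j-1$ in base 3, or in base 2 for the two-mode QB. That state has at most $1+\log_2j$ excited cells, so its mean energy is at most $2J(1+\log_2j)$. Since $v_j\le1/j$, we have $\sum_jv_j\ln j\le\mathcal S$. Hence $E_d-\mathcal W\le c(1+\mathcal S)$. Together with Eqs. (20) and (21), this proves the following.

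**Result 2.** *Let $\gamma=0$. For every ensemble of pure initial states with average $\rho_p$,*

$$\mathbb E\,|E_d(t)-E_p|\le c\sqrt{N\Lambda},\qquad\mathbb E\max\{0,E_d(t)-\mathcal W(t)\}\le c\Lambda\ln N.\tag{22}$$

By Markov's inequality, at any time $t=o(N^2/\ln^2N)$ the ergotropy is at least $E_p-o(N)$ with probability tending to one. For Eq. (1) with $\sum_i\delta_i=0$, we have $E_p=N(p_1\omega_1+p_2\omega_2)$.

The unitary that extracts all of this work may be complicated. In the three-mode QB, an extensive part is also available from fixed gates. Swapping $|111\rangle$ with $|200\rangle$ on disjoint triples lowers $\langle H_0\rangle$ in the state $\rho_p$ by

$$\lfloor N/3\rfloor\,(p_1^3-p_0^2p_2)(3\omega_1-\omega_2).$$

This is positive, for example, if $p=(0.5,0.4,0.1)$ and $\omega_2<3\omega_1$. The change of $H_0$ under these gates is a local sum. By Eq. (19), the same gates give the same yield at time $t$, up to a correction of order $\sqrt{ND(t)}$.

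### E. The optimal lifetime and energy density

We next show that the exponent in Eq. (18) is the best possible. Let $\gamma=0$, and let $H_q$ be a linear combination of the charges plus the frequency noise

$$\delta\sum_i\varsigma_in_i.\tag{23}$$

Here $\delta>0$ is fixed, and the signs $\varsigma_i=\pm1$ are redrawn independently and uniformly at each multiple of $\tau$. Result 1 applies to every realization. In this subsection $c$ may also depend on $\delta$.

Consider one interval $[0,\tau]$. Let $\tilde L_\alpha$ be $L_\alpha$ with the term of cell $i$ multiplied by $\varsigma_i$. The noise (23) generates $\dot L_\alpha=-i\delta h_\alpha\tilde L_\alpha$ and $\dot{\tilde L}_\alpha=-i\delta h_\alpha L_\alpha$. Define

$$\ell^2=C,\qquad u^2=\sum_\alpha\langle\tilde L_\alpha^\dagger\tilde L_\alpha\rangle,\qquad w=\sum_\alpha\mathrm{Re}\,\langle i\tilde L_\alpha^\dagger L_\alpha\rangle,$$

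so that $|w|\le u\ell$. These observables commute with the charges.

For Hermitian $O$, the decay channel $\beta$ contributes $\Gamma_\beta\,\mathrm{Re}\langle L_\beta^\dagger[O,L_\beta]\rangle$ to $d\langle O\rangle/dt$. For $X,Y\in\{L_\alpha,\tilde L_\alpha\}$,

$$[X^\dagger Y,L_\beta]=[X^\dagger,L_\beta]\,Y+X^\dagger\,[Y,L_\beta].\tag{24}$$

Both left factors have norm at most $cN$. The commutator $[Y,L_\beta]$ is zero or, up to a sign, another member of the family $L$ or $\tilde L$ to which $Y$ belongs. The Cauchy–Schwarz inequality therefore gives

$$\Big|\frac{du^2}{dt}\Big|\le cNu\ell,\qquad\dot w\ge\delta u^2-cN\ell(u+\ell).\tag{25}$$

Put $\theta^2=\int_0^\tau\ell^2dt$. We claim that $u(0)\le cN\theta$. The first inequality in Eq. (25) gives $|u(t)-u(0)|\le c_1N\theta$ for some constant $c_1$. If $u(0)\le2c_1N\theta$, the claim holds. Otherwise $\frac12u(0)\le u(t)\le\frac32u(0)$. Multiplying the second inequality by $t(\tau-t)$ and integrating by parts then gives

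$$\frac{\delta\tau^3}{24}u(0)^2\le cN[u(0)\theta+\theta^2].$$

Since $\theta<u(0)/(2c_1N)$ in this case, the claim follows again.

The battery thus emits at least $\theta^2\ge u(0)^2/(cN^2)$ photons during the interval. The new signs are independent of the state at the start of the interval. Averaging over them removes all terms of $u(0)^2$ that involve two different cells, and leaves $\langle\hat n\rangle$. Iterating over intervals proves the converse bound.

**Result 3.** *Under the noise (23), every initial state of each of the three QBs satisfies*

$$\overline{\langle\hat n\rangle}_{t=j\tau}\le\Big(1-\frac1{cN^2}\Big)^j\langle\hat n\rangle_{t=0},\tag{26}$$

*where the bar denotes the noise average.*

For this noise, the lifetime of the dephased battery lies between orders $N^2/\ln N$ and $N^2$. No initial state, however entangled, has a larger exponent.

The energy density is optimal as well. Consider any state decaying through $S_{01}$ and $S_{12}$, with or without $S_{02}$. Since $-Z_\alpha\le L_\alpha^\dagger L_\alpha$ and $\mathcal N\le2N$, the time average of $-\langle Z_\alpha\rangle$ over $[0,t]$ is at most $2N/t$. Moreover,

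$$H_0=\frac{\omega_1+\omega_2}3\,(N-Z_{01})-\frac{2\omega_2-\omega_1}3\,Z_{12}.$$

The time average of $\langle H_0\rangle/N$ is therefore at most $(\omega_1+\omega_2)/3+O(1/t)$. The three-mode QB comes arbitrarily close to this limit when the $p_m$ are fixed near $1/3$.

## IV. The roles of collective coherence and entanglement

Reference [10] relates fast self-discharging to a large $l_1$ norm of coherence. In this section, we show that the quantity which determines the fast loss is the collective coherence $C$.

For an upper bound, $L_\alpha=A_\alpha+B_\alpha$ gives $r\le c(f+1)$. We integrate this with Eq. (13) and insert it into Eq. (6).

For a lower bound, we estimate $\dot C$. By Eq. (24), the decay terms are at least $-cNC$. The Hamiltonian term is at least $-cN\sqrt C$, since $\|K_\alpha\|\le cN$. The dephasing term is at least $-4\gamma C$. Hence $C(t)+1\ge e^{-cNt}[C(0)+1]$, which we integrate up to $t=1/N$.

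**Result 4.** *For every initial state with $q_0\le1/N$,*

$$\mathcal N(1/N)\ge\frac{C(0)}{cN}-\frac1N,\qquad\mathcal N(t)\le c\left[1+\frac{C(0)}N+t\right].\tag{27}$$

The prompt loss is thus of order $C(0)/N$, up to a bounded number of photons. In addition, *every* such state with $C(0)=o(N^2)$ has a lifetime of at least order $N$, whether or not it is typical.

As an example, consider the product states

$$\bigotimes_{i=1}^N\sum_m\sqrt{p_m}\,e^{im\varphi_i}|m\rangle_i .$$

They all have the same populations, no entanglement, and the same $l_1$ coherence in the Fock basis, namely $(\sum_m\sqrt{p_m})^{2N}-1$. With equal phases, $C(0)\ge p_0p_1N^2$, so a finite fraction of the charge is lost within a time $1/N$. With independent uniform phases, the ensemble averages to $\rho_p$ and Results 1 and 2 apply. For $\gamma=0$, the two lifetimes differ by a factor of at least order $N^3/\ln N$, although the $l_1$ coherence is identical.

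Entanglement is therefore not needed to prepare the protected state, and little of it develops with the environment. For a pure initial state, $\mathcal S(t)$ is the entanglement entropy between the battery and its purified environment. For the ensembles of Result 2, Eq. (21) gives $\mathbb E\,\mathcal S(t)\le c(1+t/N)\ln^2N$. This is subextensive at all times $t=o(N^2/\ln^2N)$.

## V. Conclusions

We have proved that a dephased resonator-qutrits QB keeps an extensive charge for a time of at least order $N^2/\ln N$, under arbitrary bounded few-body couplings and disorder that conserve its charges. This turns the benefit of dephasing seen for three qutrits in Ref. [10] into a scaling law, and removes the symmetry on which exact dark-state storage relies. Typical pure states keep almost all of their energy as ergotropy for nearly as long. The exponent 2 is optimal, and the three-mode QB approaches the optimal energy density.

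The results concern Eq. (2) at fixed rates, and they have the following limits.

- The rotating-wave and zero-temperature Markov approximations exclude the ultrastrong couplings simulated in Ref. [10]. In a device, $N\Gamma_\alpha$ must stay below the resonator linewidth and the transition frequencies, and below their differences when the transitions are resolved.
- Independent relaxation of the cells is not included. It would cut off the storage at the corresponding $T_1$.
- We have not optimized the charging step or the constants, so the bounds give scaling with $N$ and not numbers for small devices.
- The two-mode QB with an occupied top level is not covered, and the logarithmic gap between Results 1 and 3 remains open.

## References

[1] R. Alicki and M. Fannes, Phys. Rev. E **87**, 042123 (2013).

[2] F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini, and G. M. Andolina, Rev. Mod. Phys. **96**, 031001 (2024).

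[3] A. C. Santos, Phys. Rev. E **103**, 042118 (2021).

[4] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[5] J. Q. Quach and W. J. Munro, Phys. Rev. Applied **14**, 024092 (2020).

[6] B. Yadin, B. Morris, and K. Brandner, arXiv:2206.12639.

[7] B. Ahmadi, A. B. Ravichandran, P. Mazurek, S. Barzanjeh, and P. Horodecki, arXiv:2510.06384.

[8] F. Yang, H. Wang, Y. Maleki, W. J. Munro, G. S. Agarwal, and M. O. Scully, arXiv:2605.17700.

[9] J.-J. Cheng and M.-L. Hu, arXiv:2611.15416.

[10] F.-M. Yang and F.-Q. Dou, *Resonator-qutrits quantum battery*, arXiv:2312.11006.

[11] Y. Perçin and Ö. E. Müstecaplıoğlu, arXiv:2604.18212.

[12] A. Khoudiri, A. Ullah, A. El Allati, and Ö. E. Müstecaplıoğlu, arXiv:2608.09693.

[13] D.-W. Liu, G.-Q. Tian, Z.-H. Li, S.-Q. Gan, Y. Wu, and L.-G. Si, arXiv:2607.04363.

[14] W. Guerin, M. O. Araújo, and R. Kaiser, Phys. Rev. Lett. **116**, 083601 (2016).

[15] L. Henriet, J. S. Douglas, D. E. Chang, and A. Albrecht, arXiv:1808.01138.

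[16] I. Diniz *et al.*, Phys. Rev. A **84**, 063810 (2011).

[17] A. Imamoğlu, E. Knill, L. Tian, and P. Zoller, Phys. Rev. Lett. **91**, 017402 (2003).

[18] B. Windt, L. Rossi, A. V. Poshakinskiy, D. Malz, and D. S. Wild, arXiv:2606.06621.

[19] F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).

[20] H. Spohn, J. Math. Phys. **19**, 1227 (1978); F. Benatti and H. Narnhofer, Lett. Math. Phys. **15**, 325 (1988).

[21] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[22] A. E. Allahverdyan, R. Balian, and Th. M. Nieuwenhuizen, Europhys. Lett. **67**, 565 (2004).

[23] G. De Palma, M. Marvian, D. Trevisan, and S. Lloyd, IEEE Trans. Inf. Theory **67**, 6627 (2021).

[24] M. Fannes, Commun. Math. Phys. **31**, 291 (1973).

[25] H. Araki and E. H. Lieb, Commun. Math. Phys. **18**, 160 (1970).
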